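# Variational Bayes without the logarithm: sharp risk bounds for α-VB in singular models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Pati and Bhattacharya bound the risk of α-variational Bayes by the value of its objective, which gives the rate $(\log n)/n$ in parametric models. For analytic latent-variable models we show that a variational free energy can be subtracted from their bound. We deduce that mean-field and Gaussian variational Bayes have risk $O(1/n)$, with exponential tails, for every $\alpha\in(0,1]$. Identifiability, nonsingular Fisher information and an interior true parameter are not needed. For Gaussian mixtures in $\mathbb R^d$ we also determine the worst-case risk. It has order $1/n$ if the Dirichlet parameter equals $(d+1)/2$, and order $(\log n)/n$ otherwise. At that critical value the exact posterior loses a logarithm and its mean-field approximation does not.

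## 1. Setting and previous results

Let $p_\theta(y,s)$ be the joint density of an observation and a latent variable with respect to σ-finite measures $dy,ds$. The parameter ranges over a compact set $\Theta\subset\mathbb R^N$, and $p_\theta(y)=\int p_\theta(y,s)\,ds$. A model without latent variables is the case where $s$ takes one value. The data $Y_1,\dots,Y_n$ are i.i.d. from $p_*=p_{\theta^*}$.

Given a prior $\pi$ and $\alpha\in(0,1]$, α-VB minimizes

$$\Psi(q,q_S)=\iint q_S(s^n)\log\frac{q_S(s^n)\prod_i p_*(Y_i)}{\prod_i p_\theta(Y_i,s_i)}\,ds^n\,q(d\theta)+\frac1\alpha \mathrm{KL}(q\|\pi)$$

over a family $\Gamma=\Gamma_\theta\times\Gamma_S$. Ordinary VB is the case $\alpha=1$. Below, $(\hat q,\hat q_S)$ may be any measurable choice whose objective is within $1$ of the infimum.

The main theorem of Yang, Pati and Bhattacharya [1, Theorem 3.1] concerns an exact minimizer and $\alpha<1$. With probability at least $1-e^{-t}$, for all $(q,q_S)\in\Gamma$,

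$$(1-\alpha)\,n\int D_\alpha(p_\theta\|p_*)\,\hat q(d\theta)\le \alpha\,\Psi(q,q_S)+t, \tag{1}$$

where $D_\alpha$ is the Rényi divergence. In parametric models this gives $(\log n)/n$, as do the related bounds of [2, 3, 4]. To my knowledge, the logarithm has been removed in the following settings.

* **Regular models.** There are variational Bernstein–von Mises theorems [5, 6].
* **Bounded variational gap.** Khribch and Alquier [7] obtain $1/n$ by Catoni's localization [8], without latent variables. For this rate their general variational theorem requires a member of $\Gamma_\theta$ within bounded KL divergence of the localized prior $\propto e^{-\beta \mathrm{KL}(p_*\|p_\theta)}\pi$, at $\beta\asymp n$.
* **Overfitted exponential-family mixtures.** Pham, Le and Ho [9] prove root-$n$ localization and weak limits for ordinary mean-field VB, at a fixed truth with interior atoms.

The bounded-gap condition already fails for product measures in the model $N(\theta_1+\theta_2,1)$, with the uniform prior on $[-1,1]^2$ and $\theta^*=0$. There the minimum of $\beta\int(\theta_1+\theta_2)^2dq+\mathrm{KL}(q\|\pi)$ is $\frac12\log\beta+O(1)$. Over product measures it is $\log\beta+O(1)$, by the Gaussian maximum-entropy bound.

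For general singular analytic models, Watanabe [10] obtains the rate $1/n$ for the *exact* posterior. For VB, expansions of the optimal objective are known for mixtures [11, 12] and for models in normal-crossing form [13]. I know of no general $1/n$ risk bound for VB in singular models.

## 2. Results

### Assumptions

**(A1)** There are a bounded open set $U\subset\mathbb C^N$ containing $\Theta$ and a measurable function $a_\theta(y,s)$, holomorphic in $\theta\in U$, such that $a_\theta=\sqrt{p_\theta(y,s)}$ for $\theta\in\Theta$. The envelope $M=\sup_{\theta\in U}|a_\theta|$ lies in $L^2(dy\,ds)$.

Put $m(y)=\int M(y,s)^2ds$ and $W=m(Y)/p_*(Y)\ge1$.

**(A2)** $\mathbb E\,W^3\le A<\infty$.

These assumptions hold in the following examples.

1. Finite models in which $p(y,s)$ is a product of entries of probability vectors, such as the latent Dirichlet allocation model of [1] with fixed dimensions. Take the square roots of the entries as coordinates, so that $a_\theta$ is a monomial. Zero probabilities are allowed.
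2. Gaussian location mixtures with bounded means, with coordinates $\sqrt{w_k}$ and $\mu_k$. Here $W\le Ce^{C|Y|}$, so one $A$ works for all $\theta^*$.
3. Gaussian regression with known variance, covariates in a compact set and an analytic regression function. This includes reduced-rank regression and tanh networks. Again $W\le Ce^{C|Y|}$.

### Loss and free energy

Let $h(\theta)=\|\sqrt{p_\theta}-\sqrt{p_*}\|_{L^2(dy)}$ be the Hellinger distance to the truth. Let $H(\theta,\theta')=\|a_\theta-a_{\theta'}\|_{L^2(dy\,ds)}$ be the Hellinger distance between joint laws of $(Y,S)$. Define

$$\mathcal D(\theta,\theta')=h^2(\theta)+H^2(\theta,\theta'),\qquad \mathcal R(q)=\iint\mathcal D\,dq\,dq,$$

$$F(\beta)=\inf_{q\in\Gamma_\theta}\{\beta\,\mathcal R(q)+\mathrm{KL}(q\|\pi)\}\ge0 .$$

Thus $\mathcal R(q)$ is the Hellinger risk plus the disagreement between two independent draws from $q$, including disagreement about the latent structure.

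If no $p_\theta$ is singular to $p_*$, then $\mathcal R$ also controls the Rényi risk in (1), up to a constant. Indeed, $\int p_\theta^\alpha p_*^{1-\alpha}\ge 1-h^2(\theta)$, and this integral is bounded away from zero by compactness.

**Theorem 1.** Assume (A1) and (A2). There are $c,C>0$, depending only on the model and $A$, with the following property. For every $n\ge1$ and $t\ge0$, with probability at least $1-e^{-t}$,

$$c\,n\,\mathcal R(\hat q)\le \Psi(q,q_S)-\frac1\alpha F(c\alpha n)+C(1+t). \tag{2}$$

This holds simultaneously for all priors, all $\alpha\in(0,1]$, all families $\Gamma$ and all $(q,q_S)\in\Gamma$.

Compared with (1), the bound includes $\alpha=1$, controls the additional term $H^2$, and subtracts the free energy. Because $F$ is the free energy of the variational family itself, the gap between that family and the posterior is subtracted too. The next theorem shows that what remains is bounded.

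From now on $\Gamma_S$ contains all product densities, as in the applications of [1].

Suppose $\Theta=\Theta_1\times\dots\times\Theta_J$ with compact semialgebraic blocks. Call $\pi$ *tame* if $c\pi^0\le\pi\le C\pi^0$ for a product measure $\pi^0=\bigotimes_j\pi_j^0$ of the following kind. Each $\pi_j^0$ is the image, under a semialgebraic map, of a Lebesgue probability density $\prod_k f_k^{\gamma_k}$ on a semialgebraic set, where the $f_k>0$ are semialgebraic and the $\gamma_k$ are real.

Call $\pi$ *thick* if $\pi(|\theta-\theta^*|_\infty\le\epsilon)\ge c\epsilon^b$ for some $c,b>0$ and all $\epsilon\le1$. Products of Dirichlet laws and of densities bounded above and below on cubes are tame and thick.

**Theorem 2.** Assume (A1), (A2) and one of the following.

1. *Mean field.* The prior is tame and thick, and $\Gamma_\theta$ consists of all product measures on $\Theta_1\times\dots\times\Theta_J$.
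2. *Gaussian.* There are no latent variables, $\Theta$ is a cube, and $\pi$ has a density bounded above and below. The family $\Gamma_\theta$ consists of all Gaussians, or all Gaussians with diagonal covariance, conditioned on $\Theta$. Also $\mathbb E[(W^2W')^2]<\infty$, where $W'=\sup_\theta p_*(Y)/p_\theta(Y)$. This holds in Example 3.

Then there is a constant $C$, independent of $n,t,\alpha$, such that with probability at least $1-e^{-t}$,

$$\mathcal R(\hat q)\le C\,\frac{\log(e/\alpha)+t}{\alpha n}. \tag{3}$$

In particular, $\mathbb E\int h^2d\hat q=O(1/n)$ for each $\alpha\in(0,1]$.

The constant in (3) may depend on $\theta^*$. For the Gaussian mixture example of [1] we can say exactly when it is uniform.

**Theorem 3.** Fix $K\ge2$, $d\ge1$, $\phi>0$ and $\alpha\in(0,1]$. Let $p_\theta=\sum_{k\le K}w_kN(\mu_k,I_d)$ with $\mu_k\in[-1,1]^d$, the latent variable being the label. Give $w$ the Dirichlet$(\phi,\dots,\phi)$ prior, and give the $\mu_k$ independent priors with densities bounded above and below. Use the mean-field family $q(w)\prod_kq(\mu_k)\prod_iq(s_i)$. Then, as $n\to\infty$,

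$$\sup_{\theta^*\in\Theta}\mathbb E\int h^2\,d\hat q\asymp\begin{cases}1/n,&\phi=(d+1)/2,\\ (\log n)/n,&\phi\ne(d+1)/2.\end{cases}$$

For $\phi=(d+1)/2$, the worst-case risk of the exact posterior is at least $c(\log n)/n$.

The value $(d+1)/2$ is the known phase transition of the variational objective [11, 12, 9], and $1/n$ is the known minimax order [14]. What is new is that VB attains this order uniformly at that value and at no other.

### Scope

Inequality (1) needs neither i.i.d. data nor (A1)–(A2). Our constants are not explicit and depend on the dimension.

Some hypothesis beyond prior mass is necessary for (3). Take $N(\theta,1)$ with $\theta^*=0$, and the thick prior $\pi\propto\sum_k\epsilon_k\delta_{\epsilon_k}$, where $\epsilon_k=2^{-2^k}$. At $n=\lceil\epsilon_k^{-2}\log(1/\epsilon_k)\rceil$, prior mass times likelihood ratio is $\epsilon_k^{3/2+o_P(1)}$ at $\epsilon_k$. For all smaller atoms together it is $O_P(\epsilon_k^2)$. So the posterior, which is mean-field VB with one block, has risk at least $c\epsilon_k^2\asymp(\log n)/n$ along this subsequence.

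### Sources of the methods

Localization follows the ideas of [8, 15]. Lemma 2 rests on H. Cartan's closure theorem for ideals. It replaces the resolution of singularities by which Watanabe [10] normalizes the likelihood process. Its use in (13) follows the Bautin-ideal method of [16]. The lower bounds in Theorem 3 are a form of Hodges' superefficiency phenomenon.

Constants $c,C$ may change from line to line. In Sections 3 and 4 they depend only on the model and $A$.

## 3. Reduction to pairs of parameters

Define

$$g_q(y)=\int\exp\Big(\int\log p_\theta(y,s)\,q(d\theta)\Big)ds,\qquad L_n(q)=-\sum_i\log\frac{g_q(Y_i)}{p_*(Y_i)} .$$

For a pair $z=(\theta,\theta')\in\Theta^2$, define

$$g_z(y)=\int a_\theta a_{\theta'}\,ds,\qquad G_z=\frac{g_z}{p_*},\qquad X_z=G_z-1,$$

$$\ell_n(z)=\sum_i\log G_z(Y_i),\qquad \delta^2(z)=2-2\,\mathbb E\sqrt{G_z}.$$

On the diagonal, $\ell_n$ is the ordinary log-likelihood ratio.

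**Lemma 1.**

(a) $\Psi(q,q_S)\ge L_n(q)+\alpha^{-1}\mathrm{KL}(q\|\pi)$. When $L_n(q)<\infty$, equality holds for some product density $q_S$.

(b) $L_n(q)\ge-\iint\ell_n\,dq\,dq$.

(c) $\delta^2\asymp\mathcal D$, and $\|g_z-p_*\|_1\le2\delta(z)$.

*Proof.* Let $r_y(s)=g_q(y)^{-1}\exp\int\log p_\theta(y,s)\,dq$ when $g_q(y)>0$. The first term of $\Psi$ equals $L_n(q)+\mathrm{KL}(q_S\|\bigotimes_i r_{Y_i})$, and it is infinite if some $g_q(Y_i)=0$. This proves (a).

By Jensen's inequality, $\log g_z(y)\ge\int r_y\log(a_\theta a_{\theta'}/r_y)\,ds$. The integral of the right side against $q\otimes q$ is $\log g_q(y)$. This proves (b).

Since $\int g_z=1-H^2/2$,

$$\delta^2=\|\sqrt{g_z}-\sqrt{p_*}\|_2^2+H^2/2 .$$

Cauchy–Schwarz now gives the $L^1$ bound. Put $\Delta(y)=\int(a_\theta-a_{\theta'})^2ds$ and $\bar p=(p_\theta+p_{\theta'})/2$. Then $g_z=\bar p-\Delta/2$, so $|\sqrt{g_z}-\sqrt{\bar p}|\le\sqrt\Delta$. Also $|\sqrt{\bar p}-\sqrt{p_\theta}|\le|\sqrt{p_{\theta'}}-\sqrt{p_\theta}|\le\sqrt\Delta$. Hence $\|\sqrt{g_z}-\sqrt{p_\theta}\|_2\le2H$, and the triangle inequality gives $\delta^2\asymp h^2+H^2$. ∎

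For a bounded open $\Omega\subset\mathbb C^k$, let $\mathbb H$ be the Hilbert space of square-integrable holomorphic functions on $\Omega$. It is separable, and convergence in $\mathbb H$ implies locally uniform convergence.

**Lemma 2.** Let $\mathcal K\subset\Omega$ be compact, and let $x\mapsto f_x\in\mathbb H$ be Bochner integrable for a σ-finite measure $\mu$. Put

$$\rho(z)=\int|f_x(z)|\,\mu(dx),\qquad \mathbb V_0=\Big\{\int b(x)f_x\,\mu(dx): b\text{ bounded and measurable}\Big\},$$

and let $\mathbb V$ be the closure of $\mathbb V_0$. Then $f_x\in\mathbb V$ for almost every $x$. Moreover, there are a constant $C$ and vectors $e_z$ such that

$$f(z)=\langle f,e_z\rangle,\qquad\|e_z\|\le C\rho(z)\qquad(f\in\mathbb V,\ z\in\mathcal K).$$

*Proof.* If $v\perp\mathbb V$, then $\langle f_x,v\rangle=0$ almost everywhere. Applying this to a countable basis of $\mathbb V^\perp$ proves the first claim.

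Fix $z_0\in\mathcal K$. In the Noetherian local ring of holomorphic germs at $z_0$, let $\mathfrak m$ be the maximal ideal and $I$ the ideal generated by $\mathbb V_0$. By Krull's intersection theorem, $I=\bigcap_j(I+\mathfrak m^j)$. Membership in $I+\mathfrak m^j$ is a linear condition on finitely many Taylor coefficients, so it passes to limits in $\mathbb H$.

Therefore the germ of every $f\in\mathbb V$ lies in $I$. Near $z_0$ we thus have a finite sum $f=\sum_ju_jf^{(j)}$, with $u_j$ holomorphic and $f^{(j)}\in\mathbb V_0$. Each $|f^{(j)}|$ is at most a multiple of $\rho$. By compactness, $|f|\le C_f\,\rho$ on $\mathcal K$.

The continuous functionals $f\mapsto f(z)/\rho(z)$, for $z\in\mathcal K$ with $\rho(z)>0$, are therefore pointwise bounded on $\mathbb V$. By Banach–Steinhaus their norms are bounded. Where $\rho(z)=0$, evaluation vanishes on $\mathbb V$. The Riesz representation theorem gives $e_z$. ∎

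**First application.** On $U^3$ take $f_y(\theta,\theta',\vartheta)=\int(a_\theta a_{\theta'}-a_\vartheta^2)\,ds$, whose norm is at most $Cm(y)$, and let $\mathcal K=\Theta^3$. At $\vartheta=\theta^*$, Lemma 1(c) gives $\rho\le2\delta$. Put $\xi=f_Y/p_*(Y)$. Almost surely, for all $z\in\Theta^2$,

$$X_z(Y)=\langle\xi,e_z\rangle,\qquad\|\xi\|\le CW,\qquad\|e_z\|\le C\delta(z). \tag{4}$$

In particular $|X_z|\le CW\delta(z)$. The constant does not depend on $\theta^*$, because $\vartheta$ was one of the variables.

**Second application.** On $U^2$ take $f_{y,s}=M\,(a_\theta-a_{\theta'})$. Here $\rho\le\|M\|_2H$. Hence, for almost every $(y,s)$ and all $\theta,\theta'\in\Theta$,

$$|a_\theta-a_{\theta'}|\le CM\,H(\theta,\theta')\le CM\,|\theta-\theta'|. \tag{5}$$

The last step uses Cauchy's estimates.

## 4. Proof of Theorem 1

### A good event

Call $t\ge0$ *moderate* if $4An^{-1/5}\le e^{-t}$. If $t$ is moderate, then $t\le\log n$. If it is not, then $\log n\le C(1+t)$.

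In the Hilbert space $\mathbb H\oplus(\mathbb H\otimes\mathbb H)$ put

$$\zeta=\Big(\xi,\,-\frac{\xi\otimes\xi}{4W}\Big),\qquad Z_n=\sum_{i=1}^n(\zeta_i-\mathbb E\zeta_i).$$

Then $\|\zeta\|\le CW$. We claim that for moderate $t$ the event

$$\mathcal E_t=\Big\{\max_iW_i\le n^{2/5},\quad\sum_iW_i^2\le(A+1)n,\quad\|Z_n\|^2\le Cn(1+t)\Big\}$$

has probability at least $1-e^{-t}$.

The first condition fails with probability at most $An^{-1/5}$. For the other two we may therefore multiply each summand by $1\{W_i\le n^{2/5}\}$. The truncated sum of the $W_i^2$ has mean at most $An$ and variance at most $An^{7/5}$. By Chebyshev's inequality it exceeds $(A+1)n$ with probability at most $An^{-3/5}$.

Truncation changes $n\mathbb E\zeta$ by at most $Cn^{1/5}$. We use the Hilbert-space Bernstein inequality [17]: for i.i.d. vectors with norm at most $b$ and second moment at most $\sigma^2$, the centered sum has norm at most $C(\sigma\sqrt{nu}+bu)$ with probability at least $1-2e^{-u}$. Take $b=Cn^{2/5}$ and $u=t+\log4$, so that $bu\le C\sqrt{nu}$. The three failure probabilities sum to at most $e^{-t}$, which proves the claim.

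### The likelihood bound

**Lemma 3.** With probability at least $1-e^{-t}$,

$$\ell_n(z)\le-2cn\,\mathcal D(z)+C(1+t)\qquad\text{for all }z\in\Theta^2.$$

For moderate $t$ this holds on $\mathcal E_t$.

*Proof.* Suppose first that $t$ is moderate, and drop the subscript $z$. Since $0\le G\le W$,

$$\log G\le2(\sqrt G-1)=X-(\sqrt G-1)^2\le X-\frac{X^2}{4W}=\big\langle\zeta,(e,\,e\otimes e)\big\rangle .$$

We have $\mathbb EX\le0$ because $\int g_z\le1$. Also,

$$\delta^2=-\mathbb EX+\mathbb E(\sqrt G-1)^2\le-\mathbb EX+\mathbb EX^2. \tag{6}$$

By Cauchy–Schwarz, (4) and (A2),

$$\mathbb EX^2\le(\mathbb E[WX^2])^{1/2}(\mathbb E[X^2/W])^{1/2}\le\delta^2/2+C\,\mathbb E[X^2/W].$$

Together with (6), this gives $\mathbb E[X-X^2/(4W)]\le-c\delta^2$. Since $\delta^2\le2$, we have $\|(e,e\otimes e)\|\le C\delta$. So on $\mathcal E_t$,

$$\ell_n\le-cn\delta^2+C\delta\|Z_n\|\le-cn\delta^2/2+C(1+t).$$

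Now suppose that $t$ is not moderate. By (5), $|G_z-G_{z'}|\le CW|z-z'|$. Take an $n^{-2}$-net $\{z_k\}$ of $\Theta^2$ with at most $Cn^{4N}$ points, and put $\bar G_k=G_{z_k}+CWn^{-2}$. If $|z-z_k|\le n^{-2}$, then $G_z\le\bar G_k\le G_z+2CWn^{-2}$, and hence

$$\mathbb E\sqrt{\bar G_k}\le1-\delta^2(z)/2+C/n .$$

Apply Markov's inequality to $\prod_i\bar G_k(Y_i)^{1/2}$ and take a union bound over $k$. With probability at least $1-e^{-t}$, for all $z$,

$$\ell_n(z)\le-n\delta^2(z)+C\log(en)+2t .$$

Here $\log n\le C(1+t)$. Lemma 1(c) completes the proof in both cases. ∎

On the event of Lemma 3, Lemma 1 gives, for every $(q,q_S)$,

$$\Psi(q,q_S)\ge2cn\,\mathcal R(q)+\alpha^{-1}\mathrm{KL}(q\|\pi)-C(1+t). \tag{7}$$

By the definition of $F$, we have $cn\mathcal R(\hat q)+\alpha^{-1}\mathrm{KL}(\hat q\|\pi)\ge\alpha^{-1}F(c\alpha n)$. Apply (7) to $(\hat q,\hat q_S)$ and use $\Psi(\hat q,\hat q_S)\le\Psi(q,q_S)+1$. This proves Theorem 1. ∎

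### Upper bounds on the objective

The next lemma bounds the right side of (2). It allows $p_\theta(y,s)$ to vanish.

**Lemma 4.** There is $c_0\in(0,1)$ such that the following hold.

(a) Let $t$ be moderate and $r\le c_0n^{-4/5}$. On $\mathcal E_t$, every $q$ carried by a set $B$ with $\mathcal D\le r$ on $B^2$ satisfies $L_n(q)\le C(nr+1+t)$.

(b) For every $t\ge0$, with probability at least $1-e^{-t}$, every $q$ carried by $\{|\theta-\theta^*|_\infty\le c_0e^{-t}/n\}$ satisfies $L_n(q)\le\log2$.

*Proof.* (a) Fix $(y,s)$ and let $\bar a=\int a_\theta\,dq$. By (5), $|a_\theta-\bar a|\le\omega:=CM\sqrt r$ on $B$.

If $\omega<\bar a/2$, the inequality $\log(1+x)\ge x-x^2$ for $|x|\le1/2$ gives

$$\exp\int\log a_\theta^2\,dq\ge\bar a^2e^{-2\omega^2/\bar a^2}\ge\bar a^2-2\omega^2.$$

Otherwise $\bar a^2-4\omega^2\le0$. In both cases the left side is at least $\bar a^2-4\omega^2\ge\int a_\theta^2\,dq-5\omega^2$. Integrating over $s$ gives

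$$\frac{g_q(Y_i)}{p_*(Y_i)}\ge1+x_i,\qquad x_i=\int X_{(\theta,\theta)}(Y_i)\,q(d\theta)-CrW_i .$$

By (4), $|x_i|\le C\sqrt r\,W_i$, which is at most $1/2$ on $\mathcal E_t$ if $c_0$ is small. Also $\sum_ix_i^2\le Cnr$. The identity in (6) gives $-\mathbb EX\le\delta^2$, so (4) yields $\sum_ix_i\ge-Cnr-C\sqrt r\,\|Z_n\|$. Hence

$$L_n(q)\le-\sum_ix_i+\sum_ix_i^2\le C(nr+1+t).$$

(b) Put $\epsilon=c_0e^{-t}/n$. By (5), $a_\theta^2\ge a_{\theta^*}^2-C\epsilon M^2$ on the given set. So $g_q(Y_i)/p_*(Y_i)\ge1-C\epsilon W_i$. By Markov's inequality, $\sum_iW_i\le Ane^t$ with probability at least $1-e^{-t}$. For small $c_0$ we then have $\prod_i(1-C\epsilon W_i)\ge1-C\epsilon\sum_iW_i\ge1/2$. ∎

## 5. Proof of Theorem 2

We must show that $F$ changes by $O(1)$ when $\beta$ is multiplied by a constant. We do this without computing $F$.

### 5.1 Tools from o-minimal geometry

"Subanalytic" means globally subanalytic, and "definable" means definable in the structure $\mathbb R_{\mathrm{an,exp}}$. Subanalytic functions are definable. Definability is preserved by first-order operations, including suprema and derivatives. We use three published results.

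**(F1)** The structure $\mathbb R_{\mathrm{an,exp}}$ is o-minimal [18]. In particular, a definable function of one variable is eventually $C^1$ and monotone.

**(F2)** Parametric integrals of sums of products of real powers of positive subanalytic functions are definable, provided the integrals converge absolutely [19, Theorem 2.4]. So the measure $\pi^0$ of a member of a subanalytic family of sets is a definable function of the family's parameter.

**(F3)** Let $\{R_v\}$ be a subanalytic family of subsets of a product of $J$ Euclidean spaces. There are $\kappa>0$ and subanalytic families $\{Q_j(u_j)\}$ with the following property. If $\mu_1,\dots,\mu_J$ are Borel probability measures and $(\bigotimes_j\mu_j)(R_v)\ge1/2$, then for some $u$,

$$Q(u):=\prod_jQ_j(u_j)\subset R_v,\qquad\mu_j(Q_j(u_j))\ge\kappa\ \text{ for all }j.$$

This is the density form of the strong Erdős–Hajnal property, due to Chernikov and Starchenko [20, Section 4]. They prove it for generically stable measures in distal structures. O-minimal structures are distal, and Borel probability measures are generically stable in them [21, Theorem 6.3].

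**Lemma 5.** Let $V:(0,\infty)\to(0,\infty)$ be definable, bounded and nondecreasing, with $V(r)\ge cr^b$ for $r\le1$. Put $\Lambda=-\log V$. Then

$$\Lambda(r')-\Lambda(r)\le C\,(1+\log(r/r'))\qquad(0<r'\le r). \tag{8}$$

Consequently, for each $c'>0$ there is $C'$ such that

$$c'\beta r+\Lambda(r)\ge\Lambda(1/\beta)-C'\qquad(r,\beta>0). \tag{9}$$

*Proof.* The function $u\mapsto\Lambda(e^{-u})$ is definable and nondecreasing, and it grows at most linearly. By (F1) its derivative has a limit in $[0,\infty]$ as $u\to\infty$. Linear growth forces this limit to be finite. So the function is Lipschitz on some $[u_0,\infty)$, and it is bounded on $(-\infty,u_0]$. This gives (8).

Inequality (9) follows from monotonicity if $\beta r\le1$, and from (8) otherwise. ∎

To apply these tools we replace $\mathcal D$ by

$$\tilde{\mathcal D}(z)=-\mathbb EX_z+\mathbb EX_z^2 .$$

By (4), (6) and Lemma 1(c), $\tilde{\mathcal D}\asymp\mathcal D$ on $\Theta^2$. By (A2) and dominated convergence, $\tilde{\mathcal D}$ extends holomorphically to $U^2$. It is therefore subanalytic on $\Theta^2$.

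### 5.2 The mean-field family

Replacing $\pi$ by $\pi^0$ changes each $\mathrm{KL}(q\|\pi)$ by at most a constant. So in estimating $F$ and KL terms we may take $\pi=\bigotimes_j\pi_j$ equal to $\pi^0$. A *box* is a product of Borel sets. We write $\pi_B$ for $\pi$ conditioned on $B$. If $B$ is a box, then $\pi_B\in\Gamma_\theta$.

**Step 1: the largest box.** Apply (F3) to the sets $R_{r,\theta'}=\{\theta\in\Theta:\tilde{\mathcal D}(\theta,\theta')\le r\}$, and define

$$V(r)=\sup\{\pi(Q(u)):Q(u)\subset R_{r,\theta'}\text{ for some }\theta'\in\Theta\}.$$

By (F2), $V$ is definable. By (F3), for every box $B$ of positive mass,

$$\pi_B(R_{r,\theta'})\ge1/2\quad\Longrightarrow\quad V(r)\ge\kappa^J\pi(B). \tag{10}$$

By (5), $R_{r,\theta^*}$ contains the box $\{\theta\in\Theta:|\theta-\theta^*|_\infty\le c\sqrt r\}$. Thickness and (10) give a polynomial lower bound on $V$. Hence Lemma 5 applies to $\Lambda=-\log V$.

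**Step 2: from product measures to boxes.** Fix $\theta'$. For $q=\bigotimes_jq_j$ put

$$\Phi_\beta(q)=\beta\int\tilde{\mathcal D}(\theta,\theta')\,q(d\theta)+\sum_j\mathrm{KL}(q_j\|\pi_j).$$

Fix a block $j$. Let $f(\theta_j)\ge0$ be the integral of $\beta\tilde{\mathcal D}(\cdot,\theta')$ over the other blocks, and put

$$I=\int e^{-f}d\pi_j=\int_0^\infty e^{-u}\,\pi_j(f\le u)\,du.$$

The Gibbs inequality gives $\int f\,dq_j+\mathrm{KL}(q_j\|\pi_j)\ge-\log I$. Since $\int_0^\infty e^{-u/2}du=2$, some $u$ satisfies $e^{-u/2}\pi_j(f\le u)\ge I/2$. Let $q_j'$ be $\pi_j$ conditioned on $\{f\le u\}$. Then

$$\tfrac12\int f\,dq_j'+\mathrm{KL}(q_j'\|\pi_j)\le-\log I+\log2.$$

Replacing $q_j$ by $q_j'$ therefore produces a product measure $q'$ with $\Phi_{\beta/2}(q')\le\Phi_\beta(q)+\log2$. Doing this for each block in turn gives a box $B$ with

$$2^{-J}\beta\int\tilde{\mathcal D}(\cdot,\theta')\,d\pi_B-\log\pi(B)\le\Phi_\beta(q)+J\log2 .$$

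**Step 3: a lower bound on $F$.** Put $r=2\int\tilde{\mathcal D}(\cdot,\theta')\,d\pi_B+1/\beta$. By Markov's inequality and (10), $-\log\pi(B)\ge\Lambda(r)-C$. So by (9),

$$\Phi_\beta(q)\ge2^{-J-1}\beta r+\Lambda(r)-C\ge\Lambda(1/\beta)-C.$$

The constants do not depend on $\theta'$. Average over $\theta'\sim q$, and use $\tilde{\mathcal D}\asymp\mathcal D$ and (8). This gives

$$F(\beta)\ge\Lambda(1/\beta)-C\qquad(\beta>0). \tag{11}$$

By (8) again,

$$\Lambda(1/n)-F(c\alpha n)\le C\log(e/\alpha). \tag{12}$$

**Step 4: conclusion.** Choose $B=Q(u)\subset R_{1/n,\theta'}$ with $\pi(B)\ge V(1/n)/2$. Then $\mathrm{KL}(\pi_B\|\pi)\le\Lambda(1/n)+C$. The triangle inequality for $H$ gives $\mathcal D\le C/n$ on $B^2$.

If $t$ is moderate and $n$ exceeds a constant, Lemmas 1(a) and 4(a) give, on $\mathcal E_t$,

$$\inf\Psi\le\alpha^{-1}(\Lambda(1/n)+C)+C(1+t).$$

Now (2) and (12) give (3).

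In the remaining cases $\log n\le C(1+t)$. Take $B=\{\theta\in\Theta:|\theta-\theta^*|_\infty\le c_0e^{-t}/n\}$. Thickness and Lemma 4(b) give $\inf\Psi\le C(1+t)/\alpha$ with probability at least $1-e^{-t}$. Then (2) and $F\ge0$ give (3), with failure probability at most $2e^{-t}$. Shifting $t$ by $\log2$ completes the proof of case 1. ∎

### 5.3 The Gaussian families

Put $\chi(\theta)=\tilde{\mathcal D}(\theta,\theta)\asymp h^2(\theta)$. We first show that

$$\chi(x')\le C\int_0^{1/2}\chi\big(x+\tau(x'-x)\big)\,d\tau\qquad(x,x'\in\Theta). \tag{13}$$

Take a convex complex neighborhood $U'$ of $\Theta$ whose closure lies in $U$. On $\Omega=U'\times U'$ put $f_\tau(x,x')=\chi(x+\tau(x'-x))$. Apply Lemma 2 with Lebesgue measure on $[0,1/2]$. The map $\tau\mapsto f_\tau\in\mathbb H$ is analytic near $[0,1]$. A vector orthogonal to $\mathbb V$ is orthogonal to $f_\tau$ for $\tau\le1/2$, and hence also for $\tau=1$. So $f_1\in\mathbb V$, and Lemma 2 gives (13).

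Let $\mathbb B$ be the unit ball. Let $T$ range over all invertible matrices, or over the diagonal ones for the diagonal family. Define

$$V(r)=\sup\{|\det T|:\ x+T\mathbb B\subset\Theta\text{ and }\chi\le r\text{ on }x+T\mathbb B,\text{ for some }x\}.$$

This function is definable and bounded. It is at least $cr^{N/2}$ for $r\le1$, because $\chi(\theta)\le C|\theta-\theta^*|^2$. So Lemma 5 applies to $\Lambda=-\log V$.

**Lower bound on $F$.** Each $q\in\Gamma_\theta$ is log-concave. Let $x$ be its mean and $T$ the positive square root of its covariance. Since $\Theta$ is a cube, $T$ is diagonal in the diagonal case. The Gaussian maximum-entropy bound gives $\mathrm{KL}(q\|\pi)\ge-\log\det T-C$.

An isotropic log-concave density is bounded below on $\frac19\mathbb B$ by a positive constant depending only on $N$ [22, Theorem 5.14]. Hence the ellipsoid $B=x+\frac19T\mathbb B$ lies in $\Theta$, and the average of $\chi$ over $B$ is at most $C\int\chi\,dq$.

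Fix $x'\in B$ and average (13) over its other endpoint in $B$. For $\tau\le1/2$, the contraction toward $x'$ maps $B$ into $B$ with Jacobian at least $2^{-N}$. So $\sup_B\chi\le C\int\chi\,dq\le C\mathcal R(q)$. It follows that $\mathrm{KL}(q\|\pi)\ge\Lambda(C\mathcal R(q))-C$. By (9) and (8), inequalities (11) and (12) hold.

**A competitor.** Choose an admissible ellipsoid $x+T\mathbb B$ for $r=1/n$ with $|\det T|\ge V(1/n)/2$. By (13), doubling a dilate of this ellipsoid multiplies the supremum of $\chi$ over its intersection with $\Theta$ by at most $C$. Therefore

$$\chi(x+Tv)\le C(1+|v|)^C/n\qquad\text{whenever }x+Tv\in\Theta.$$

The law $N(x,TT^\top)$ gives $\Theta$ mass at least $c$. Its conditioned version $q_n$ thus satisfies $\int h^2dq_n\le C/n$ and $\mathrm{KL}(q_n\|\pi)\le\Lambda(1/n)+C$.

**Conclusion.** Without latent variables, $L_n(q)=-\int\ell_n(\theta,\theta)\,dq$. On the diagonal, by (4),

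$$-\log G\le\frac1G-1=-X+\frac{X^2}G\le-X+CW^2W'h^2(\theta). \tag{14}$$

Let $t$ be moderate. By Chebyshev's inequality, $\sum_iW_i^2W_i'\le Cn$ outside an event of probability at most $C/n\le Ce^{-t}$. When this bound and $\mathcal E_t$ both hold, (4), (6) and (14) give $-\ell_n(\theta,\theta)\le C(nh^2(\theta)+1+t)$ for all $\theta$. So $L_n(q_n)\le C(1+t)$, and (2) and (12) give (3).

If $t$ is not moderate, let $q$ be $N(\theta^*,\epsilon^2I)$ conditioned on $\Theta$, with $\epsilon=e^{-t}/n$. Then $\mathrm{KL}(q\|\pi)\le C(1+t)$. By (14), $\mathbb E\,L_n(q)_+\le Cn\int h\,dq\le Ce^{-t}$. Markov's inequality and (2) give (3).

In both cases the failure probability is at most $Ce^{-t}$. Shifting $t$ completes the proof. ∎

## 6. Proof of Theorem 3

Write $v_k=\sqrt{w_k}$, and put

$$N_1=K(d+1)-1,\qquad\gamma=2\phi-d-1 .$$

Assumption (A2) holds with one $A$ for all $\theta^*$. So all constants from Section 4 are uniform in $\theta^*$.

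### 6.1 Prior mass

Direct calculation gives

$$H^2(\theta,\theta')=\sum_k\Big[(v_k-v_k')^2+2v_kv_k'\big(1-e^{-|\mu_k-\mu_k'|^2/8}\big)\Big]\asymp\sum_k\Big[(v_k-v_k')^2+v_k'^2|\mu_k-\mu_k'|^2\Big].$$

The comparison uses boundedness of the means and $|v_kv_k'-v_k'^2|\le\frac12v_k'^2+\frac12(v_k-v_k')^2$. So the $H$-balls about $\theta'$ are comparable to the boxes

$$B(\theta',\epsilon)=\{\theta:|v-v'|_\infty\le\epsilon,\ \ v_k'|\mu_k-\mu_k'|\le\epsilon\text{ for all }k\}.$$

On the sphere, $v$ has density proportional to $\prod_kv_k^{2\phi-1}$. Use the chart that omits the largest coordinate of $v'$. For $\epsilon\le1$, the constraint on $v$ then has mass of order $\epsilon^{K-1}\prod_k(v_k'+\epsilon)^{2\phi-1}$. The constraint on $\mu_k$ has mass of order $(\epsilon/(v_k'+\epsilon))^d$. Hence, uniformly in $\theta'$ and $\epsilon\le1$,

$$\pi(B(\theta',\epsilon))\asymp\epsilon^{N_1}\prod_k(v_k'+\epsilon)^\gamma. \tag{15}$$

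The same calculation shows that $\pi$ is thick uniformly in $\theta^*$.

By (15), doubling $\epsilon$ multiplies the mass by at most $C$. Summing over dyadic shells gives $\int e^{-H^2(\theta,\theta')/\epsilon^2}\pi(d\theta)\le C\pi(B(\theta',\epsilon))$. The Gibbs inequality then gives, for every $q$ and $\theta'$,

$$\mathrm{KL}(q\|\pi)\ge-\log\pi(B(\theta',\epsilon))-\epsilon^{-2}\int H^2(\theta,\theta')\,q(d\theta)-C. \tag{16}$$

### 6.2 Upper bounds and the critical case

For every $\phi$, Lemma 4(b), thickness and (2) give $\mathcal R(\hat q)\le C(1+\log n+t)/n$ with probability at least $1-2e^{-t}$, uniformly in $\theta^*$. Integrating over $t$ gives the upper bound $(\log n)/n$.

Now let $\gamma=0$. In (16) take $\epsilon^2=1/\beta$ and average over $\theta'\sim q$. By (15), $F(\beta)\ge\frac{N_1}2\log\beta-C$ for $\beta\ge1$.

The box $B=B(\theta^*,n^{-1/2})$ satisfies $\mathrm{KL}(\pi_B\|\pi)\le\frac{N_1}2\log n+C$, and $\mathcal D\le C/n$ on $B^2$. The argument of Step 4 in Section 5.2 now gives (3) uniformly in $\theta^*$.

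The matching lower bound $c/n$ is Le Cam's two-point bound, applied to two single Gaussians whose means are $n^{-1/2}$ apart.

### 6.3 A hard family of truths

Fix distinct interior points $x_1,\dots,x_K$ of the cube, and put $w_\circ=1/(K-1)$. Consider the mixing measures

$$\nu_\circ=w_\circ\sum_{k<K}\delta_{x_k},\qquad\nu_*=(1-u)\nu_\circ+u\,\delta_{x_K}.$$

The truth has mixing measure $\nu_*$. By (A2) and $h^2\le\int(p_\theta-p_*)^2/p_*$,

$$|p_\theta-p_*|\le Cu\,m\ \text{ pointwise}\quad\Longrightarrow\quad h(\theta)\le C'u. \tag{17}$$

This applies to every parameter with mixing measure $\nu_\circ$.

**Lemma 6.** There is $\kappa\in(0,1)$ such that, for small $u$, every $\theta$ with $h(\theta)\le\kappa u$ satisfies, after relabeling,

$$w_K\asymp u,\qquad\Delta:=\sum_{k<K}\big(|w_k-w_\circ|+|\mu_k-x_k|\big)\le Cu .$$

*Proof.* Let $\nu$ be the mixing measure of $\theta$. Every polynomial $P(x)$ is the $N(x,I_d)$-expectation of another polynomial. So Cauchy–Schwarz gives

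$$\Big|\int P\,d(\nu-\nu_*)\Big|\le C_Ph(\theta)\le C_P\kappa u. \tag{18}$$

In particular $\nu\to\nu_\circ$ weakly as $u\to0$, uniformly over these $\theta$. Choose disjoint open balls $O_k$ centered at the $x_k$. For small $u$, each $O_k$ with $k<K$ contains an atom of $\nu$.

Take $P(x)=\prod_{k<K}|x-x_k|^2$. By (18),

$$\int P\,d\nu=uP(x_K)+O(\kappa u),\qquad\int P(x)\,|x-x_K|^2d\nu=O(\kappa u).$$

Thus $\int_{O_K}P\,d\nu=uP(x_K)+O(\kappa u)$, and for small $\kappa$ we get $\nu(O_K)\asymp u$. Each of the $K$ balls therefore contains exactly one of the $K$ atoms. After relabeling, $w_K\asymp u$ and $\Delta\to0$.

For any polynomial $P$, Taylor's formula and (18) give

$$\sum_{k<K}\Big[(w_k-w_\circ)P(x_k)+w_\circ\nabla P(x_k)\cdot(\mu_k-x_k)\Big]=O(u+\Delta^2).$$

The values and gradients of $P$ at the $x_k$ can be prescribed arbitrarily. Finitely many choices give $\Delta\le C(u+\Delta^2)$, and so $\Delta\le Cu$. ∎

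For the rest of the proof take $u=\eta\sqrt{(\log n)/n}$, with a small fixed $\eta\in(0,1)$ and $n$ large. We work on $\mathcal E_1$, which has probability at least $1/2$. The constants $C$ do not depend on $\eta$.

### 6.4 The lower bound for $\gamma\ne0$

Represent $\nu_\circ$ by a parameter $\theta^\circ$ as follows. If $\gamma<0$, give the last component weight zero. If $\gamma>0$, split one atom into two equal halves. Let $B=B(\theta^\circ,n^{-1/2})$. By (17), $\mathcal D\le Cu^2$ on $B^2$. By (15),

$$\mathrm{KL}(\pi_B\|\pi)\le\tfrac12\big(N_1+\min(\gamma,0)\big)\log n+C.$$

Compare $\hat q$ with $\pi_B$, using (7) and Lemma 4(a). This gives

$$2c\alpha n\,\mathcal R(\hat q)+\mathrm{KL}(\hat q\|\pi)\le\Big(\frac{N_1+\min(\gamma,0)}2+C\eta^2\Big)\log n+C. \tag{19}$$

In particular $\mathcal R(\hat q)\le C\epsilon^2$, where $\epsilon^2=(\log n)/n$.

Suppose that $\int h^2d\hat q\le\kappa^2u^2/4$. By Markov's inequality there is a $\theta'$ with $h(\theta')\le\kappa u$ and $\int H^2(\theta,\theta')\,\hat q(d\theta)\le C\epsilon^2$. By Lemma 6, one coordinate $v_k'$ has order $\sqrt u\gg\epsilon$, and the others have order one. So (15) and (16) give

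$$\mathrm{KL}(\hat q\|\pi)\ge\Big(\frac{N_1}2+\frac\gamma4\Big)\log n-O(\log\log n).$$

Since $\gamma/4-\min(\gamma,0)/2=|\gamma|/4$, this contradicts (19) when $C\eta^2<|\gamma|/4$.

Hence $\int h^2d\hat q>\kappa^2u^2/4$ on $\mathcal E_1$. The worst-case risk is therefore at least $c(\log n)/n$.

### 6.5 The exact posterior

Let $\phi=(d+1)/2$, and put $N_0=(K-1)(d+1)-1$. By Lemma 6, the condition $h\le\kappa u$ forces one weight to be $O(u)$ and confines $N_0$ further coordinates to intervals of length $O(u)$. So

$$\pi(h\le\kappa u)\le Cu^{N_0+\phi}.$$

Next consider the parameters that satisfy all of the following:

* $w_K\in[w_\circ/4,\,w_\circ/2]$ and $|\mu_K-x_1|\le\sqrt u$;
* $|w_k-w_\circ|\le u$ and $|\mu_k-x_k|\le u$ for $2\le k<K$;
* $|w_1(\mu_1-x_1)+w_K(\mu_K-x_1)|\le u$.

This set has prior mass at least $c\,u^{d/2}\,u^{(K-2)(d+1)}\,u^d=c\,u^{N_0+d/2}$.

On it, $w_1+w_K=w_\circ+O(u)$ and $|\mu_1-x_1|\le C\sqrt u$. Expand components $1$ and $K$ to second order about $x_1$. The third condition makes the linear term $O(u)$, and Cauchy's estimates bound the derivatives by $Cm$. Thus $|p_\theta-p_*|\le Cu\,m$, and (17) gives $h(\theta)\le Cu$.

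On $\mathcal E_1$, Lemma 3 bounds the log-likelihood ratio above by $C$ everywhere. On the set just constructed, Lemma 4(a) for point masses bounds it below by $-C\eta^2\log n-C$. The posterior therefore satisfies

$$\Pi(h\le\kappa u\mid Y_1,\dots,Y_n)\le Cn^{C\eta^2}u^{\phi-d/2}=Cn^{C\eta^2}\sqrt u .$$

For small $\eta$ this tends to zero. So the expected posterior risk at these truths is at least $cu^2$, which has order $(\log n)/n$. This completes the proof of Theorem 3. ∎
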